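\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\eps}{\varepsilon}
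\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Action limits of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backhausz and Szegedy showed that normalised random sign matrices action converge along subsequences, and left open whether the whole sequence converges. We prove that it does, almost surely. The limit is the same for all matrices with independent centred entries of variance $1/n$ that satisfy Lindeberg's condition. There is a second universal limit for Wigner matrices, which is also the limit of centred Erd\H os--R\'enyi graphs of any intermediate density. We identify the profiles of both limits. More generally, we determine the exponential rate of the probability that a given measure is close to the joint profile of several Gaussian matrices and their transposes. The proof shows that the moment method becomes sharp once the observed vectors are supplemented with finitely many suitable others.
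\end{abstract}

\section{Introduction}

Graph limit theory describes large graphs and matrices through the analytic objects that they approach. Dense graphs approach graphons \cite{LS}, and graphs of bounded degree approach graphings \cite{HLS}. Neither theory sees a matrix of independent random signs, whose degrees are unbounded and whose graphon limit is zero. One of the reasons why Backhausz and Szegedy \cite{BS} introduced \emph{action convergence} was to give such matrices a non-trivial limit.

\begin{defi}[action convergence]
A $P$-operator is a bounded linear map $A\colon L^\infty(\Omega)\to L^1(\Omega)$, where $\Omega$ is a probability space. Its $k$-profile $\cS_k(A)$ is the set of joint laws of $(f_1,\dots,f_k,Af_1,\dots,Af_k)$ with $\norm{f_i}_\infty\le1$. Action convergence is convergence in
\[
d_M(A,B)=\sum_{k\ge1}2^{-k}d_H\big(\cS_k(A),\cS_k(B)\big),
\]
where $d_H$ is the Hausdorff distance induced by the L\'evy--Prokhorov metric $d_{LP}$. An $n\times n$ matrix is a $P$-operator on $[n]$ with the uniform measure.
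\end{defi}

Under a norm bound, a limit object exists as soon as the sequence is Cauchy.

\begin{theorem}[Sections 2 and 3 in \cite{BS}]\label{thm:BS}
A $d_M$-Cauchy sequence $(A_n)$ with uniformly bounded $(2,2)$-norms converges to a $P$-operator $A$ with $\norm A_{2\to2}\le\limsup_n\norm{A_n}_{2\to2}$. If every $A_n$ is self-adjoint, then so is $A$.
\end{theorem}

Hru\v skov\'a \cite{H} showed that limits can lose self-adjointness and other properties when only the $(\infty,1)$-norms are bounded. For random matrices, the difficulty comes one step earlier, at the Cauchy property. It is proved in \cite{BS}, by concentration and compactness, that matrices with independent uniform $\pm1/\sqrt n$ entries converge almost surely along some sequence of sizes. Whether they converge along all sizes is left open there. Our main result answers this question.

\begin{defi}
Random $n\times n$ matrices $M_n$ form a \emph{Lindeberg ensemble} if the entries of each $M_n$ are independent and centred, have variance $1/n$, and satisfy
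\[
\frac1n\sum_{u,v}\E\big[M_n(u,v)^2;\ |M_n(u,v)|>\eps\big]\to0\qquad\text{for every }\eps>0.
\]
In a \emph{symmetric Lindeberg ensemble}, the matrices are symmetric, independence is required only on and above the diagonal, and the diagonal variances need only be $O(1/n)$.
\end{defi}

\begin{theorem}\label{thm:main}
There are $P$-operators $\mathbb G$ and $\mathbb W$ of $(2,2)$-norm at most $2$, with $\mathbb W$ self-adjoint, such that every Lindeberg ensemble action converges almost surely to $\mathbb G$, and every symmetric Lindeberg ensemble action converges almost surely to $\mathbb W$.
\end{theorem}

The $(2,2)$-norms of the matrices need not be bounded. For example, the centred adjacency matrix of $\mathcal G(n,p)$, divided by $\sqrt{np(1-p)}$, converges to $\mathbb W$ whenever $np(1-p)\to\infty$, however slowly.

We also determine the limits. Let $G_1,\dots,G_d$ be independent $n\times n$ matrices with independent $N(0,1/n)$ entries, and put $G_{-j}=G_j^{\mathsf T}$. For $x=(x_1,\dots,x_k)$ with $x_i\in[-1,1]^n$, let $\mathcal D^*_G(x)$ be the joint empirical law of all the vectors $x_i$ and $G_jx_i$, $1\le|j|\le d$. These laws form the \emph{joint profile} $\cS^*_k(G)$.

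Our formula involves \emph{regular types}. These are possible joint laws of a finite partition and of the images of its indicator vectors under $d$ or more matrices and their transposes, subject to a smoothness condition. A \emph{projection} of a type retains $k$ step functions with values in $[-1,1]$ and their images under the first $d$ matrices and their transposes. To each regular type $\nu$ we attach in \eqref{eq:Lambda} a number $\Lambda(\nu)$, the largest value of an explicit potential over the fixed points of an explicit finite-dimensional map. For a probability measure $\mu$ on $\R^{k(2d+1)}$, let
\[
\cI(\mu)=\lim_{\delta\to0}\ \inf\big\{\Lambda(\nu):\ \nu\text{ is a regular type with a projection within $d_{LP}$-distance $\delta$ of }\mu\big\}.
\]

\begin{theorem}\label{thm:rate}
For every $\mu$,
\[
\lim_{\delta\to0}\liminf_{n\to\infty}-\frac1n\log\Prob\big(d_{LP}(\mu,\cS_k^*(G))<\delta\big)=\cI(\mu),
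\]
and the same holds with $\limsup$ in place of $\liminf$. Almost surely, $\cS^*_k(G)$ converges in $d_H$ to the compact set $\{\cI=0\}$.
\end{theorem}

The closures of $\cS_k(\mathbb G)$ and $\cS_k(\mathbb W)$ are the images of $\{\cI=0\}$, for $d=1$, under $(x,y_1,y_{-1})\mapsto(x,y_1)$ and $(x,y_1,y_{-1})\mapsto(x,(y_1+y_{-1})/\sqrt2)$, respectively. The theorem also has a counting version.

\begin{corollary}\label{cor:free}
Let $\Sigma\subset[-1,1]^k$ be finite, and let $\Phi$ be a bounded continuous function on the probability measures on $\R^{k(2d+1)}$. Then $\frac1n\log\sum_{x\in\Sigma^n}\exp\big(n\Phi(\mathcal D_G^*(x))\big)$ converges almost surely to a constant.
\end{corollary}

Particular features of these profiles have been studied in spin glass theory. The maximum of $\ip x{G_1x}$ over the discrete cube is the ground state energy of the Sherrington--Kirkpatrick model, which converges by the work of Guerra and Toninelli \cite{GT}. Bilinear expressions in several vectors lead to non-convex vector spin glasses, whose free energy was recently identified by Chen, Ho and Issa \cite{CHI}. Functions of $G_1x$ alone lead to perceptron models, for which free energy formulas are also recent \cite{OAI,CM}, and to projection pursuit \cite{MZ,HSS}. A profile records arbitrary non-linear functions of the pairs $(x_u,(G_1x)_u)$. These are not Gaussian processes, each row is tied to one of the spins, and in the symmetric case the rows are dependent. To our knowledge, the earlier results do not cover this setting, and we use none of them.

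The proof starts from the first-moment exponent $F$ of a type. This is a Gaussian counterpart of the functional behind Bowen's $f$-invariant \cite{Bowen} and the entropy inequalities for random regular graphs; see \cite{BBS}, which also gives a second-moment criterion in that setting. We show that after a regular type $\nu$ has been refined by finitely many iterates, all its moments are controlled by $F(\nu)+\Lambda(\nu)$. Conversely, if $\Lambda(\nu)>0$, then the iterates contain a pattern whose first-moment exponent is at most about $-\Lambda(\nu)$. Finally, if a measure occurs along some sequence of sizes, we take a type above it which also occurs and has almost minimal $F$. Minimality excludes such patterns, and so the measure occurs for all large sizes.

Several of our tools come from elsewhere. The quantity $\Lambda$ has the form of the replica-symmetric formulas for planted models \cite{BKMMZ}. Decoding along a chain of layers is the spatial coupling of coding theory \cite{KRU,YJNP}, which was used as a proof technique in \cite{GMU,BDMKZ}. Exploring a Gaussian matrix one vector at a time is Bolthausen's conditioning argument \cite{Bolt}.

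In Section~\ref{sec:prelim}, we introduce types and prove two lemmas about their entropy. Section~\ref{sec:regular} defines $\Lambda$ and bounds it from both sides. In Section~\ref{sec:main}, we pass from regular types to arbitrary ones and prove the results stated above. Section~\ref{sec:questions} contains two questions.

\section{Preliminaries}\label{sec:prelim}

We give $\R^n$ the inner product of $L^2([n])$. The norm of an operator is its Hilbert--Schmidt norm unless indicated otherwise, and $P_E$ is the orthogonal projection onto $E$. Shannon entropy is denoted by $H$. We write $\D(Y)$ for the relative entropy of the law of $Y$ with respect to the standard Gaussian measure $\gamma$, and $\D(Y\mid\cG)$ for the expected relative entropy of the conditional law.

If $Y_j$ are linear maps from Hilbert spaces $E_j$ to random variables, then $Y[E]$ denotes the collection of all $Y_je$, where $e$ runs through an orthonormal basis of $E_j$. Relations between families $E=(E_j)$ are understood member by member.

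We use two Gaussian inequalities, also conditionally. If $Y$ has density $\rho$ with respect to $\gamma$, then $\D(Y)\le\frac12\E|\nabla\log\rho(Y)|^2$ \cite{Gross}. If $z$ is real with $\D(z)<\infty$, and $z'$ is the increasing function of $z$ that has law $\gamma$, then \cite{Tal}
\begin{equation}\label{eq:talagrand}
\E(z-z')^2\le2\D(z).
\end{equation}

Let $I$ be a finite set with a fixed-point-free involution $j\mapsto-j$, usually $\{\pm1,\dots,\pm d\}$, and let $G=(G_j)_{j\in I}$ be Gaussian matrices as in the Introduction.

\begin{defi}[type]
Let $\Sigma$ be a finite alphabet, and let $E=(E_j)_{j\in I}$ be a family of subspaces of $\R^\Sigma$, called the \emph{frame}. A \emph{type} is the joint law of a \emph{label} $X\in\Sigma$ and square-integrable variables $Y_jf$, linear in $f\in E_j$, such that $Y_jf=0$ whenever $f(X)=0$ almost surely, and
\[
\E[g(X)\,Y_jf]=\E[f(X)\,Y_{-j}g]\qquad\text{for }f\in E_j,\ g\in E_{-j}.
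\]
The type is \emph{full} if every $E_j$ is $\R^\Sigma$. Viewing $E_j$ as a subspace of $L^2(X)$, we define the entropy of a type $\tau$ by
\[
F(\tau)=H(X)-\D(Y[E]\mid X)+\frac14\sum_{j\in I}\norm{P_{E_{-j}}Y_j}^2\ \in[-\infty,\infty).
\]
\end{defi}

Types carry the weak topology. A \emph{marginal} of a type is obtained by coarsening the label, shrinking the frame or discarding pairs of indices. A \emph{projection} of a full type is the law of $(f_i(X),Y_jf_i)_{i\le k,\,1\le|j|\le d}$ for some $f_1,\dots,f_k\colon\Sigma\to[-1,1]$.

Every $x\in\Sigma^n$ has an empirical type, namely the joint law of $x$ and the vectors $G_jf(x)$. Let $Z_n(O)$ be the number of $x$ whose type lies in $O$, and put
\[
J^-(\tau)=\sup_{O\ni\tau\text{ open}}\ \liminf_{n\to\infty}-\frac1n\log\Prob(Z_n(O)>0).
\]
Define $J^+$ in the same way with $\limsup$. Thus an upper bound on $J^-$ concerns some sequence of sizes, while an upper bound on $J^+$ concerns all sizes. Both functions are lower semicontinuous and do not increase when we pass to a marginal. For full types, $F$ and $J^\pm$ are invariant under \emph{rotations}, that is, under replacing $G_1,\dots,G_d$ by orthonormal linear combinations of them.

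For $r>2$, we have $\Prob(\max_j\norm{G_j}_{2\to2}>r)\le|I|e^{-n(r-2)^2/2}$. Outside this event, all empirical types lie in the compact set $\cT_r$ of types that satisfy $\norm{Y_jf}_2\le r\norm{f(X)}_2$. Hence all types with $J^-\le s$ lie in $\cT_r$ for an $r$ depending only on $s$. A finite covering argument shows that each of them is a marginal of a full type on the same alphabet with $J^-\le s$.

We need two operations on a full type $\nu$ with index set $I_0$.
\begin{itemize}
\item The \emph{smoothing} $\nu_\eps$ replaces $Y$ by $\sqrt{1-\eps}\,Y+\sqrt\eps\,Z$, where $Z$ is independent and standard Gaussian in an orthonormal basis of $L^2(X)$.
\item The \emph{splitting} $\nu^w$ has index set $I_0\times\{0,\dots,w-1\}$, with $-(a,c)=(-a,c)$. It satisfies $w^{-1/2}\sum_cY_{a,c}=Y_a$, and the orthogonal combinations of the $Y_{a,c}$ are independent standard Gaussians.
\end{itemize}
The two operations commute. Splitting amounts to adjoining fresh matrices and rotating, so $F(\nu^w)=F(\nu)$ and $J^\pm(\nu^w)=J^\pm(\nu)$.

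\begin{lemma}[First moment]\label{lem:first}
Let $\tau$ be a type.
\begin{enumerate}[label=(\alph*)]
\item If $t>F(\tau)$, then $\tau$ has a neighbourhood $O$ with $\E Z_n(O)\le e^{tn}$ for all large $n$. In particular, $F(\tau)\ge-J^-(\tau)$.
\item If all letters have positive probability, then $\E Z_n(O)\ge e^{nF(\tau)-o(n)}$ for every neighbourhood $O$ of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we may replace $E_j$ by a complement of its null functions. So assume that $E_j$ embeds in $L^2(X)$ at $\tau$, and hence also near $\tau$. Choose $x$ uniformly from $\Sigma^n$. Let the columns of $V_j$ be the orthonormal basis of $\{f(x):f\in E_j\}$ given by the Gram--Schmidt process, and let $P_j$ project onto their span. Decomposing $G_j$ into orthogonal blocks gives
\[
G_jV_j=V_{-j}A_j+(1-P_{-j})Z_j\qquad(j\in I),
\]
where $Z_j$ has $N(0,1)$ entries, $A_j=A_{-j}^{\mathsf T}$ has $N(0,1/n)$ entries, and the entries are otherwise independent of each other and of $x$.

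The empirical law of $(x,Z)$ satisfies Sanov's theorem, with a good rate function, in the $1$-Wasserstein topology; this holds for any distribution with all exponential moments finite \cite{WWW}. The type of $x$ is a continuous function of this law and of $A$. By the contraction principle, the rate at $\tau$ is
\[
\log|\Sigma|-H(X)+\inf\D(Z[E]\mid X)+\frac14\sum_j\norm{A_j}^2,
\]
where $A_j=P_{E_{-j}}Y_j$, and $Z_j-Y_j$ ranges over the linear maps $E_j\to E_{-j}$. Such shifts preserve conditional differential entropy. The infimum is therefore attained at $Z_j=Y_j-A_j$ and equals $\D(Y[E]\mid X)-\frac12\sum_j\norm{A_j}^2$. So the rate is $\log|\Sigma|-F(\tau)$, which proves both parts.
\end{proof}

The next lemma bounds entropy by the amount of information that a decoder has to be given. Let $\cH_j$ be closed subspaces of some $L^2$, let $Y_j\colon\cH_j\to L^2$ be linear, and let $B_j\colon\cH_j\to\cH_{-j}$ be bounded with $B_{-j}=B_j^*$. Fix $L\ge1$ and integers $\bj$ with $\overline{-j}=-\bj$.

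A \emph{state} assigns to each \emph{layer} $\ell\in\Z/L\Z$ a finite-valued variable $X_\ell$ and finite-dimensional subspaces $E_j^\ell\subset\cH_j$. A variable is \emph{known} on layer $\ell$ if it is measurable with respect to $\cK_\ell=\sigma(X_\ell,Y[E^\ell])$. We require that the functions in $E_j^\ell$ be known on layer $\ell-\bj$. There are two kinds of moves.
\begin{itemize}
\item A \emph{measurement} adjoins to $E_j^\ell$ a function $e\in\cH_j$ that is known on layer $\ell-\bj$. We may take $e$ to be a unit vector orthogonal to $E_j^\ell$.
\item A \emph{revelation} replaces $X_\ell$ by $(X_\ell,X')$, where $X'$ is finite-valued. Its \emph{price} is $H(X'\mid\cK_\ell)$.
\end{itemize}
The potential of a state is
\[
\Pi=\sum_\ell\Big(H(X_\ell)-\D(Y[E^\ell]\mid X_\ell)\Big)+\frac14\sum_{\ell,j}\norm{P_{E_{-j}^{\ell-\bj}}B_jP_{E_j^\ell}}^2.
\]

\begin{lemma}[Layer lemma]\label{lem:layer}
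Suppose that in every state visited, $\ip g{Y_je}=\ip g{B_je}$ whenever $g\in\cH_{-j}$ is known on layer $\ell$ and $e\perp E_j^\ell$. Then a revelation increases $\Pi$ by its price, and a measurement decreases $\Pi$ by
\[
\D(z\mid\cK_\ell)\ge0,\qquad\text{where }z=\big(1-P_{E_{-j}^{\ell-\bj}}\big)Y_je.
\]
\end{lemma}

\begin{proof}
A revelation adds $H(X'\mid X_\ell)$ and subtracts the mutual information of $X'$ and $Y[E^\ell]$ given $X_\ell$. The difference is the price.

In a measurement, $v=Y_je-z$ is known on layer $\ell$ and is orthogonal to $z$. So the relative entropy grows by $\D(Y_je\mid\cK_\ell)=\D(z\mid\cK_\ell)+\frac12\norm v_2^2$. By assumption, $v=P_{E_{-j}^{\ell-\bj}}B_je$. Hence the terms $(\ell,j)$ and $(\ell-\bj,-j)$ of the last sum each grow by $\frac14\norm v_2^2$.
\end{proof}

For a type, we can take $\cH_j=E_j$ and $B_j=P_{E_{-j}}Y_j$, and then the assumption holds automatically. If every layer carries the label and the frame of the type, then $\Pi=LF$. The case $L=1$ shows that enlarging the frame of a type cannot increase $F$.

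\section{The case of regular types}\label{sec:regular}

\begin{defi}[regular type]
A full type is \emph{regular} if all letters have positive probability and, given $X$, the vector $Y$ has a smooth positive density $\rho(X,\cdot)$ with respect to $\gamma$ such that $\E|\nabla\log\rho(X,Y)|^2<\infty$.
\end{defi}

Every smoothing of a full type without null letters is regular. Throughout this section, $\nu$ is a regular type with index set $I_0=\{\pm1,\dots,\pm d_0\}$, and $V=L^2(X)$.

For $a\in I_0$ and $f\in V$, let $S_af\in L^2(\nu)$ be the derivative of $\log\rho$ in the direction $f$ of the $a$-th block, evaluated at $(X,Y)$. Extend $S_a$ by zero on $V^\perp$, and put
\[
K_a=S_a+S_{-a}^*(1-P_V),\qquad R=V+\sum_aS_aV.
\]
Integration by parts gives $P_VS_a=P_VY_aP_V$, and it follows that $K_{-a}=K_a^*$. The space $R$ is finite-dimensional, $K_a=P_RK_aP_R$, and $K_a$ maps $V^\perp$ into $V$.

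Let $\theta=(\theta_a)$ be the random element of $R^{I_0}$ given by
\[
\ip{\theta_a}f=Y_af\quad(f\in V),\qquad\ip{\theta_a}f=K_af+\xi_af\quad(f\in R\ominus V),
\]
where the $\xi_a$ are standard Gaussian vectors of $R\ominus V$, independent of each other and of $(X,Y)$. For a tuple $q=(q_a)$ of operators on $R$ with $0\preceq q_a\preceq1$, let $W_q=\sqrt q\,\theta+\sqrt{1-q}\,Z$, where $Z$ is an independent standard Gaussian vector. Define a number $\Psi(q)$ and a symmetric operator $\Gamma(q)$ on $R$ by
\[
\Psi(q)=\D(W_q),\qquad\ip f{\Gamma(q)f}=\norm{\E[f\mid W_q]}_2^2.
\]
Let $\Psi^X$ and $\Gamma^X$ be the same quantities with additional conditioning on $X$. The number that appears in Theorem~\ref{thm:rate} is
\begin{equation}\label{eq:Lambda}
\Lambda(\nu)=\max\Big\{\Psi(q)-\frac14\sum_{a\in I_0}\tr(K_a^*q_{-a}K_aq_a)\ :\ q_a=\Gamma(q)\text{ for all }a\Big\}.
\end{equation}
Lemma~\ref{lem:model} shows that $\Psi$ and $\Gamma$ are continuous and increasing. Thus iteration from $q=0$ leads to a fixed point, and the maximum is attained.

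We now extend the maps $Y_j$ to all square-integrable functions. Fix $w\ge2$, let $I=I_0\times\{0,\dots,w-1\}$, and put $K_{a,c}=K_a/\sqrt w$. Let $\Omega$ carry $(X,Y)$ with law $\nu^w$ and an independent sequence of independent standard Gaussians, and let $\cH=L^2(\Omega)\supset R$. Choose isometries $\xi_j$, $j\in I$, from $\cH\ominus V$ into the closed span of these Gaussians, with mutually orthogonal ranges. Define bounded operators $\zeta_j$ on $\cH$ by
\[
\zeta_j=Y_j\ \text{ on }V,\qquad\zeta_j=K_j+\xi_j\ \text{ on }V^\perp.
\]
We call this the \emph{model}. For a closed subspace $E'$ of $\cH$, write $p(E')=P_RP_{E'}P_R$. For a family $E=(E_j)_{j\in I}$ of closed subspaces, write
\begin{gather*}
q(E)_a=\frac1w\sum_cp(E_{a,c}),\qquad\cG(E)=\sigma(\zeta[E]),\qquad\psi(E)=\D(\zeta[E]),\\
b(E)=\frac14\sum_j\norm{P_{E_{-j}}K_jP_{E_j}}^2,\qquad U(E)=\psi(E)-b(E).
\end{gather*}
Let also $\cG^X(E)=\sigma(X,\zeta[E])$ and $\psi^X(E)=\D(\zeta[E]\mid X)$.

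\begin{lemma}\label{lem:model}
The model has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The functions $\Psi$ and $\Gamma$ are finite, continuous and increasing. We have $\psi(E)=\Psi(q(E))$ and $p(L^2(\cG(E)))=\Gamma(q(E))$. For $f\in R$, the variable $\E[f\mid\cG(E)]$ is measurable with respect to $\cG((P_{E_j}R)_j)$.
\item If $g\in L^2(\cG^X(E))$ and $e\perp E_j$, then $\ip g{\zeta_je}=\ip g{K_je}$.
\item If $E\subset E'$, then $\psi(E')-\psi(E)\le\frac12\sum_j\norm{P_{L^2(\cG(E'))}K_j(P_{E_j'}-P_{E_j})}^2$.
\item If $V\subset E_j$ for all $j$, then $H(X)-\psi^X(E)+b(E)=F(\nu)$.
\end{enumerate}
Parts (a) and (c) also hold with the superscript $X$ throughout.
\end{lemma}

\begin{proof}
The restriction of $w^{-1/2}\sum_c\zeta_{a,c}$ to $R$ is a copy of $\theta_a$. Given $X$, the law of $\zeta$ has a density $\tilde\rho(X,\theta)$ with respect to the standard Gaussian process on $\cH^I$. It is the product of $\rho$ and the density of a Gaussian shift. Its logarithmic derivative in the direction $e$ of the $j$-th block is $K_je$. So (b) is integration by parts in one coordinate.

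Under the standard Gaussian process, the conditional mean of $\theta$ given $\zeta[E]$ has covariance $q(E)$ and depends only on $\zeta[(P_{E_j}R)_j]$. The remainder is independent of $\zeta[E]$. Bayes' formula now gives the identities and the measurability in (a). Explicitly, let $\mathsf T_q\phi(z)=\E\phi(\sqrt qz+\sqrt{1-q}Z)$, and let a bar denote the average over the label. Then
\[
\Psi(q)=\int\mathsf T_q\overline{\tilde\rho}\,\log\mathsf T_q\overline{\tilde\rho}\,d\gamma,\qquad
\ip f{\Gamma(q)f}=\int\frac{(\mathsf T_q\overline{f\tilde\rho})^2}{\mathsf T_q\overline{\tilde\rho}}\,d\gamma.
\]
The contractions $\mathsf T_q$ of $L^1(\gamma)$ depend strongly continuously on $q$. The integrands are bounded below, and by Jensen's inequality they are bounded above by $\mathsf T_q(\overline{\tilde\rho\log\tilde\rho})$ and $\mathsf T_q(\overline{f^2\tilde\rho})$. Both bounds are integrable, the first by the logarithmic Sobolev inequality. This gives finiteness and continuity. If $q\preceq q'$, split a standard Gaussian vector into independent parts with covariances $q$, $q'-q$ and $1-q'$. The two observations are then nested, which gives monotonicity. The same argument works for each fixed value of $X$.

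In (c), the left-hand side is the relative entropy of $\zeta[E'\ominus E]$ given $\cG(E)$, and only the directions in $(P_{E_j'}-P_{E_j})R$ contribute to it. The logarithmic derivative of the marginal density in such a direction $e$ is $\E[K_je\mid\cG(E')]$. So (c) is the logarithmic Sobolev inequality.

In (d), passing from $(V)_j$ to $E$ increases both $\psi^X$ and $b$ by $\frac12\sum_j\norm{K_jP_{E_j\ominus V}}^2$, because $K_jV^\perp\subset V$. At $(V)_j$, the expression is $F(\nu^w)=F(\nu)$.
\end{proof}

We use the freedom in the choice of $\xi$ as follows. Let $(q^*)_a$ be a maximiser in \eqref{eq:Lambda}. We may assume that $\cH$ has a finite-dimensional subspace $E^*$, which we also view as a constant family, such that
\begin{equation}\label{eq:star}
E^*\subset L^2(\cG(E^*))\qquad\text{and}\qquad U(E^*)=\Lambda(\nu).
\end{equation}
Indeed, first define $\zeta$ on an abstract separable infinite-dimensional Hilbert space $\cH_0\supset R$. Inside a copy of $R\oplus R$ in $\cH_0$, let $E^*=\{q^*f\oplus\sqrt{q^*(1-q^*)}f:f\in R\}$. Then $E^*=P_{E^*}R$ and $p(E^*)=q^*$. By Lemma~\ref{lem:model}(a) and the fixed point equation, the map that fixes $R$ and sends $P_{E^*}f$ to $\E[f\mid\cG(E^*)]$ preserves inner products. We extend it to a unitary map $\cH_0\to\cH$ and identify the two spaces.

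Next, we iterate the operators $\zeta_j$ without backtracking. Let $E\setminus i$ be the family $E$ with its $i$-th member replaced by $0$, and put
\[
T(E)_j=L^2\big(\cG(E\setminus-j)\big),\qquad T^X(E)_j=L^2\big(\cG^X(E\setminus-j)\big).
\]
Both maps are increasing and commute with closures of increasing unions. Let $C$ be the smallest family with $T^X(C)=C$. By Lemma~\ref{lem:model}(b),
\begin{equation}\label{eq:sym}
\ip g{\zeta_je}=\ip g{K_je}=\ip{\zeta_{-j}g}e\qquad\text{for }e\in C_j,\ g\in C_{-j}.
\end{equation}
So if $E\subset C$ is finite-dimensional and consists of functions of a finite-valued variable $X'$, then $(X',\zeta[E])$ has a type, whose entropy is
\begin{equation}\label{eq:Fmodel}
H(X')-\D(\zeta[E]\mid X')+b(E)=H(X'\mid\cG(E))-U(E).
\end{equation}

\begin{defi}[program]
A \emph{program} starts with the family $E=(V)_j$ and makes finitely many steps, each of which adjoins to some $E_j$ a simple function from $T^X(E)_j$. The resulting \emph{program type} of $\nu^w$ has the final family as its frame. Its label consists of $X$ and the adjoined functions, and its alphabet has no null letters.
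\end{defi}

The label of a program type is a function of $X$ and $\zeta[E]$, so its entropy is $F(\nu)$ by Lemma~\ref{lem:model}(d). The frames of programs are directed by inclusion, and their union is dense in $C$. The rest of the section proves the following.

\begin{theorem}\label{thm:regular}
Every regular type $\nu$ satisfies
\[
J^+(\nu)\ \le\ \Lambda(\nu)\ \le\ \liminf_{w\to\infty}\ \sup\{J^-(\sigma):\sigma\text{ is a program type of }\nu^w\}.
\]
\end{theorem}

For $j=(a,c)$, let $\bj=c\operatorname{sgn}(a)$. Call $j$ \emph{spare} if $c=0$. Consider layers $t\in\Z$, with $X$ revealed on the positive ones, and compute everything that can be computed without the spare indices. Formally, let $(T_t,\cG_t,\psi_t)$ stand for $(T^X,\cG^X,\psi^X)$ if $t\ge1$ and for $(T,\cG,\psi)$ if $t\le0$. Let $(E^t)_{t\in\Z}$ be the smallest solution of
\begin{equation}\label{eq:wave}
E_j^{t+\bj}=T_t(E^t)_j\ \text{ if $j$ is not spare},\qquad E_j^t=0\ \text{ if $j$ is spare}.
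\end{equation}
It is obtained by iteration from zero, so the families $E^t$ increase with $t$ and lie in $C$. Let $E^{-\infty}$ be their intersection and $E^\infty$ the closure of their union. Put
\[
h=H(X\mid\cG(E^0)).
\]
This is the price of revealing $X$ on one more layer. In the rest of the section, $o(1)$ refers to $w\to\infty$ with $\nu$ fixed.

\begin{lemma}\label{lem:wave}
We have $h-F(\nu)\le U(E^{-\infty})+o(1)$ and $U(E^{-\infty})\le\Lambda(\nu)+o(1)$.
\end{lemma}

\begin{proof}
Let $p^t=p(L^2(\cG_t(E^t)))$, which increases with $t$. Omitting one index changes $q$ by at most $1/w$. So by the uniform continuity of $\Gamma$ and $\Gamma^X$, there is $\delta=o(1)$ such that
\begin{equation}\label{eq:close}
\norm{p(E_j^{t+\bj})-p^t}_{2\to2}\le\delta\qquad\text{for all $t$ and all non-spare $j$.}
\end{equation}
Let $t\to-\infty$. We see that $q=q(E^{-\infty})$ satisfies $q_a=\Gamma(q)+o(1)$, and that $p(E_j^{-\infty})=\Gamma(q)+o(1)$ for non-spare $j$. The second claim follows by compactness and continuity.

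For the first claim, we write $h=H(X)-\psi^X(E^0)+\psi(E^0)$ and telescope:
\begin{equation}\label{eq:tele}
h=H(X)-\psi^X(E^\infty)+\psi(E^{-\infty})+\sum_{t\in\Z}\big(\psi_t(E^t)-\psi_t(E^{t-1})\big).
\end{equation}
Let $\Delta_j^t=P_{E_j^t}-P_{E_j^{t-1}}$ and $\Delta_j^{-\infty}=P_{E_j^{-\infty}}$. For $s,t\in\Z\cup\{-\infty\}$, put
\[
\beta_j(s,t)=\norm{\Delta_{-j}^sK_j\Delta_j^t}^2=\beta_{-j}(t,s).
\]
The number $\kappa=\sum_j\norm{K_j}^2$ does not depend on $w$. Apply Lemma~\ref{lem:model}(c), and use \eqref{eq:close} for the index $-j$ to replace $L^2(\cG_t(E^t))$ by $E_{-j}^{t-\bj}$. This bounds the sum in \eqref{eq:tele} by
\[
\kappa\delta+\frac12\sum_{j}\sum_{t\in\Z}\ \sum_{-\infty\le s\le t-\bj}\beta_j(s,t).
\]
Written in terms of $\beta_j$, the index $-j$ contributes the pairs with $s\in\Z$ and $-\infty\le t\le s+\bj$. Together, $j$ and $-j$ omit the pair $(-\infty,-\infty)$, count the pairs $(t-\bj,t)$ with $t\in\Z$ twice, and count every other pair once. Hence the bound equals
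\[
\kappa\delta+b(E^\infty)-b(E^{-\infty})+\frac12\sum_{j:\,\bj>0}\sum_{t\in\Z}\beta_j(t-\bj,t).
\]

We show that the last sum is $o(1)$. Let $N=\dim R$, $\alpha^t=\tr(p^t-p^{t-1})$ and $\alpha_j^t=\tr(P_R\Delta_j^{t+\bj}P_R)$. These sequences are non-negative with sums at most $N$, and $|\alpha_j^t-\alpha^t|\le2N\delta$ by \eqref{eq:close}. As $\beta_j(t-\bj,t)\le\frac\kappa w\alpha_{-j}^t\alpha_j^{t-\bj}$, the sum is at most
\[
\frac{|I_0|\kappa}w\sum_{c=1}^{w-1}\Big(\sum_t\alpha^t\alpha^{t-c}+4N^2\delta\Big)\le|I_0|\kappa N^2\Big(\frac1w+4\delta\Big)=o(1).
\]
We have shown that $h\le H(X)-\psi^X(E^\infty)+b(E^\infty)+U(E^{-\infty})+o(1)$. Finally, $V\subset E_j^\infty$ for non-spare $j$, and placing $V$ at the spare indices changes $\psi^X$ and $b$ by $o(1)$. So the first three terms add up to $F(\nu)+o(1)$ by Lemma~\ref{lem:model}(d).
\end{proof}

\begin{lemma}\label{lem:moments}
Both $\Lambda(\nu)$ and $J^+(\nu)$ are at most $h-F(\nu)$.
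\end{lemma}

\begin{proof}
Fix $\eps>0$. Consider finite sequences of measurements on the layers $t\in\Z$ in which, as in \eqref{eq:wave}, each step adjoins a simple function computed without backtracking. The resulting families are directed and their union is dense in $(E^t)$. So there is such a sequence after which revealing $X$ on layer $0$ costs at most $h+\eps$. It uses $X$ only on the layers $1,\dots,t_0$, for some $t_0$.

Now work on $\Z/L\Z$. Reveal $X$ on the layers $L-t_0+1,\dots,L$. For $\ell=L-t_0,\dots,1$, perform the above sequence translated by $\ell$, and then reveal $X$ on layer $\ell$. For large $L$, the total price is at most $L(h+2\eps)$. All the functions measured so far belong to the frame $E$ of a single program. We finish by measuring $V$ everywhere and running that program on all layers, so that every layer carries $X$ and $E$. We call this list of moves the \emph{schedule}.

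First run the schedule in the model, with $Y=\zeta$ and $B=K$, starting with $E^*$ and no label on every layer. This is a state by \eqref{eq:star}, and Lemma~\ref{lem:layer} applies by Lemma~\ref{lem:model}(b). The potential starts at $-L\Lambda(\nu)$. By Lemma~\ref{lem:model}(d), it ends at $LF(\nu)$. Hence $F(\nu)+\Lambda(\nu)\le h+2\eps$.

Next, let $\sigma$ be the type of the program, let $\Sigma$ be its alphabet, and fix $m\ge2$. Let $\tau$ be any full type on $\Sigma^m$ whose $m$ coordinate marginals all equal $\sigma$. The schedule depends only on the law $\sigma$, so we can run it in $\tau$ for each coordinate in turn. Additional knowledge only lowers the prices. Afterwards the whole label of $\tau$ is known on every layer, so we can reveal it for free and measure all its functions. Lemma~\ref{lem:layer} gives
\[
F(\tau)\le m(h+2\eps).
\]

Choose $r$ so large that the event $\max_j\norm{G_j}_{2\to2}>r$ has probability $o(|\Sigma|^{-mn})$. The types $\tau$ as above that lie in $\cT_r$ form a compact set, which we cover by finitely many neighbourhoods from Lemma~\ref{lem:first}(a). If $O$ is a small enough neighbourhood of $\sigma$, the cover contains every type in $\cT_r$ whose coordinate marginals lie in $O$. Therefore $\E Z_n(O)^m\le e^{mn(h+3\eps)}$ for all large $n$. On the other hand, $\E Z_n(O)\ge e^{nF(\nu)-o(n)}$ by Lemma~\ref{lem:first}(b). H\"older's inequality $(\E Z)^m\le\Prob(Z>0)^{m-1}\E Z^m$ now gives
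\[
J^+(\nu)\le J^+(\sigma)\le\frac m{m-1}\big(h+3\eps-F(\nu)\big).
\]
It remains to let $m\to\infty$ and $\eps\to0$.
\end{proof}

The last lemma of the section turns $E^{-\infty}$ into a first-moment obstruction. For this we need a finite label that can almost be recovered from its own images. The spare indices compensate for the information that is lost in rounding.

\begin{lemma}\label{lem:witness}
If $J^-(\sigma)\le s$ for every program type $\sigma$ of $\nu^w$, then $U(E^{-\infty})\le s$.
\end{lemma}

\begin{proof}
Let $M_j=P_{E_j^{-\infty}}R$, which is $0$ for spare $j$. For non-spare $j$, equation \eqref{eq:wave} gives $T(E^{-\infty})_j\subset E_j^{-\infty}$, and the two spaces have the same $p$ because $\Gamma$ is continuous. So each element of $R$ has the same projection onto both, and Lemma~\ref{lem:model}(a) shows that $M\subset T(M)$.

Let $N$ be the closure of the increasing union of the iterates $T^r(M)$. Then $T(N)=N\subset C$. The family $N$ is exhausted by measurements starting from $M$. By Lemma~\ref{lem:layer} with $L=1$ and $B=K$, and by continuity,
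\begin{equation}\label{eq:raise}
U(N)\ge U(M)=U(E^{-\infty}).
\end{equation}

For each $j$, choose a finite-valued function $Q_j$ of the variables in $P_{N_j}R$ such that $A_j=L^2(Q_j)\subset N_j$ satisfies
\[
p(A_j)\succeq(1-1/w)\,p(N_j).
\]
This is possible because $p(A_j)$ increases to $p(N_j)$ as $Q_j$ is refined, and $R$ is finite-dimensional. Let $N'$ be the smallest family with $A\subset N'$ and $T(N')\subset N'$. Then $N'\subset N$, and we claim that $p(N'_j)=p(N_j)$ for all $j$.

Fix $a\in I_0$ and a non-spare $j$, and let $S=w\,q(M\setminus-j)_a$. This is a sum of at most $w-1$ non-zero terms $p(M_{a,c})$. The space $N_{a,0}$ contains $L^2(\cG(M))$, and hence every $M_i$. So $p(N_{a,0})\succeq S/(w-1)$, and
\[
w\,q(A\setminus-j)_a\succeq\Big(1-\frac1w\Big)\Big(S+\frac S{w-1}\Big)=S.
\]
Since $\Gamma$ is increasing, $p(T(A)_j)\succeq p(T(M)_j)\succeq p(M_j)$. For spare $j$, the inequality $p(T(A)_j)\succeq p(M_j)$ is trivial. By induction, $p(T^{r+1}(A)_j)\succeq p(T^r(M)_j)$ for all $r$ and $j$. The right-hand side tends to $p(N_j)$, which proves the claim.

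It follows that $U(N')=U(N)$ and that $P_{N_j}R\subset N_j'$ for all $j$. Since $N_j=T(N)_j$, Lemma~\ref{lem:model}(a) shows that the variables in $P_{N_j}R$ are functions of $\zeta[(P_{N_i}R)_i]$. Therefore $Q=(Q_j)$ is $\cG(N')$-measurable.

Now exhaust $N'$ by an increasing sequence of families $E$, each obtained from $A$ by adjoining finitely many times a simple function from $T(E)_j$ to $E_j$. Let $X_j'$ be a finite-valued variable that generates the same $\sigma$-algebra as $E_j$, and let $\tau$ be the type with label $X'=(X'_j)$ and frame $E$. The label is a function of $Q$ and $\zeta[E]$. So by \eqref{eq:Fmodel},
\[
F(\tau)=H(Q\mid\cG(E))-U(E)\longrightarrow-U(N).
\]
Each $X'_j$ is a limit in probability of variables with the same values whose indicator functions lie in the $j$-th member of the frame of a program. As the $\zeta_j$ are bounded, $\tau$ is a limit of marginals of program types. Thus $J^-(\tau)\le s$, and $F(\tau)\ge-s$ by Lemma~\ref{lem:first}(a). So $U(N)\le s$, and \eqref{eq:raise} completes the proof.
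\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Lemmas~\ref{lem:wave} and~\ref{lem:moments},
\[
\max\{J^+(\nu),\Lambda(\nu)\}\le h-F(\nu)\le U(E^{-\infty})+o(1)\le\Lambda(\nu)+o(1).
\]
Letting $w\to\infty$ gives the first inequality and shows that $U(E^{-\infty})\to\Lambda(\nu)$. The second inequality then follows from Lemma~\ref{lem:witness}.
\end{proof}

\section{Arbitrary types and the limit operators}\label{sec:main}

To apply Theorem~\ref{thm:regular}, we need a type all of whose program types occur. The next proposition shows that it suffices to minimise the entropy and then add a little noise.

\begin{proposition}\label{prop:minimal}
Let $\nu$ be a full type without null letters, let $w\ge2$ and $0<\eps<1$, and suppose that $J^-(\nu)\le s<\infty$. Suppose also that $F(\tau)\ge F(\nu)-\eta$ for every type $\tau$ with $J^-(\tau)\le s$ that has $\nu^w$ as a marginal. Then every program type $\sigma$ of $(\nu_\eps)^w$ satisfies $J^-(\sigma)\le s+\eta/\eps$.
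\end{proposition}

\begin{proof}
Let the program adjoin $e_r$ at the index $j_r$, for $r=1,\dots,m$. By the Gram--Schmidt process, we may assume that $e_r$ is a unit vector orthogonal to the current $E_{j_r}$. Write $(X,Y^\eps)$ for the variables with law $(\nu_\eps)^w$. In the model, the variables $\xi_r=\xi_{j_r}e_r$ are independent standard Gaussians, independent of $(X,Y^\eps)$, and
\[
e_r=\phi_r(X,Y^\eps,\xi_1,\dots,\xi_{r-1}),\qquad\zeta_{j_r}e_r=\xi_r+K_{j_r}e_r,
\]
for some simple functions $\phi_r$. Let $V_r$ be the span of $V$ and of the $e_i$ with $i<r$ and $j_i=-j_r$.

\emph{Step 1: running the program on $G$.}
We build a collection of random vectors in $\R^n$. Along a subsequence of sizes, we maintain events of probability at least $e^{-sn-o(n)}$ on which the $(2,2)$-norms of the $G_j$ and the norms of the vectors are bounded, and the joint empirical law of the collection converges uniformly to a fixed limit. After shrinking the events and the subsequence, each of the following operations preserves this property.
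\begin{enumerate}[label=(\roman*)]
\item Appending a fresh standard Gaussian vector. By the law of large numbers, this adds an independent standard Gaussian to the limit, and its inner products with the earlier vectors tend to $0$.
\item Appending a square-integrable function of the limit variables, with convergence of its second moment. For this we apply, coordinate by coordinate, bounded almost everywhere continuous functions that approximate it slowly enough. If the function is simple, the approximations take the same values.
\item Appending $G_je$ for a bounded vector $e$ of the collection. The enlarged empirical laws lie in a compact set, so the pigeonhole principle provides a limit.
\end{enumerate}
We use the same letters for vectors and for their limit variables.

Start with a labelling $x$, chosen as a function of $G$, whose type tends to $\nu^w$. Append fresh Gaussians $Z$ and put $Y^\eps=\sqrt{1-\eps}\,Y+\sqrt\eps\,Z$. At stage $r$, append $e_r=\phi_r(X,Y^\eps,\xi_1,\dots,\xi_{r-1})$, and let $\cK_r$ be generated by all the limit variables so far. Append $y_r=G_{j_r}e_r$, and in the limit put $z_r=(1-P_{V_r})y_r$.

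Each fresh Gaussian vector can be viewed as the image of the constant vector $1$ under an additional independent matrix. The limit is then a type with label $(X,e_1,\dots,e_r)$, which has $J^-\le s$ and has $\nu^w$ as a marginal. It arises from $\nu^w$ by measurements and free revelations on a single layer. By Lemma~\ref{lem:layer} and our hypothesis,
\begin{equation}\label{eq:deficit}
\sum_{i\le r}\D(z_i\mid\cK_i)\le\eta.
\end{equation}
Let $z_r'$ be the conditionally increasing function of $z_r$ that is standard Gaussian given $\cK_r$. Append $u_r=\sqrt{(1-\eps)/\eps}\,(z_r'-z_r)$, then a fresh Gaussian $g_r$, and put
\[
b_r=g_r+u_r,\qquad\xi_r=\sqrt{1-\eps}\,z_r'+\sqrt\eps\,g_r=\sqrt{1-\eps}\,z_r+\sqrt\eps\,b_r.
\]
Then $\xi_r$ is standard Gaussian and independent of $\cK_r$. So $(X,Y^\eps,\xi_1,\dots,\xi_r)$ has the same law as in the model. In particular, $e_{r+1}$ has the same orthogonality properties as in the model, and we can continue. By \eqref{eq:talagrand} and \eqref{eq:deficit}, we have $\frac12\sum_r\norm{u_r}_2^2\le\eta/\eps$.

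\emph{Step 2: a change of variables.}
The vector $u_r$ depends only on $G$, $Z$ and $g_1,\dots,g_{r-1}$. For fixed $(G,Z)$, the map $g\mapsto b$ is thus a volume-preserving bijection of $(\R^n)^m$. On our events, the ratio of the standard Gaussian densities at $b$ and at $g$ is
\[
\exp\Big(-n\sum_r\big(\ip{g_r}{u_r}+\tfrac12\norm{u_r}_2^2\big)\Big)\ge e^{-n\eta/\eps-o(n)}.
\]
From now on, we sample $b$ as a standard Gaussian independent of $(G,Z)$, and define $g$ by inverting the map. Our events then have probability at least $e^{-n(s+\eta/\eps)-o(n)}$.

\emph{Step 3: absorbing the noise into the matrices.}
Let $B$ be an independent copy of $G$, explored by successive queries $B_je$. Suppose that $e$ is a unit vector determined by the past and orthogonal to the earlier queries with index $j$. Let $P$ project onto the span of the earlier queries with index $-j$. Then $PB_je$ is determined by the past, and $(1-P)B_je$ has the conditional law of $(1-P)b$ for a fresh standard Gaussian vector $b$.

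We first query an orthonormal basis of the functions of $x$ at every index, with $Z$ as the fresh Gaussians. Then we query $e_1,\dots,e_m$, each orthonormalised against the earlier queries with the same index, with $b_1,\dots,b_m$ as the fresh Gaussians. This is allowed because $e_r$ depends only on $G$, $Z$ and $b_1,\dots,b_{r-1}$. It couples $B$ with our vectors in such a way that $G^\eps=\sqrt{1-\eps}\,G+\sqrt\eps\,B$ has the same law as $G$.

On our events, the images under $G^\eps$ of the functions of $x$ tend to $Y^\eps$, and orthonormalising changes $e_r$ by $o(1)$. Hence $G^\eps_{j_r}e_r$ equals, in the limit, $\sqrt{1-\eps}\,z_r+\sqrt\eps\,b_r=\xi_r$ plus an element of $V_r$. Since $\xi_r\perp V_r$, this element is determined by the earlier images through
\[
\ip e{G^\eps_{j_r}e_r}=\ip{G^\eps_{-j_r}e}{e_r}\qquad(e\in V_r).
\]
The same relations hold in the model by \eqref{eq:sym}. By induction on $r$, the element is therefore $K_{j_r}e_r$. So on our events, the type of $(x,e_1,\dots,e_m)$ with respect to $G^\eps$ tends to $\sigma$.
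\end{proof}

Before proving the main theorems, we record a concentration estimate. A \emph{test functional} is a map $\Phi(\mu)=\phi(\int g_1\,d\mu,\dots,\int g_m\,d\mu)$, where $\phi$ is smooth and the $g_i$ are smooth and compactly supported. Let $v_n$ be the supremum of $\Phi$ over $\cS_k^*(G)$, or over $\cS_k(M_n)$ for one of our ensembles.

Changing one independent entry by $t$ affects at most two coordinates of the image vectors, and so it changes $nv_n$ by $O(\min\{|t|,1\})$. The martingale that exposes the entries one at a time therefore has bounded increments and total conditional variance $O(n)$. By Freedman's inequality \cite{Fr}, for every $\eps>0$ there is $c>0$ with
\begin{equation}\label{eq:conc}
\Prob(|v_n-\E v_n|>\eps)\le2e^{-cn}.
\end{equation}

Test functionals are dense among the continuous functions on the compact space of subprobability measures with the vague topology. Hence a sequence of sets converges in the corresponding Hausdorff distance as soon as the suprema of a countable dense family of test functionals converge to their values on the limit set. If that set is a compact set of probability measures, the convergence also holds in $d_H$, because vague convergence to a probability measure is weak convergence.

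\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Write $\pi_n(\delta)=\Prob(d_{LP}(\mu,\cS_k^*(G))<\delta)$. If a regular type $\nu$ has a projection at distance less than $\delta$ from $\mu$, then Theorem~\ref{thm:regular} gives
\[
\limsup_n-\frac1n\log\pi_n(\delta)\le J^+(\nu)\le\Lambda(\nu).
\]
So the limit with $\limsup$ is at most $\cI(\mu)$.

Conversely, suppose that $s=\liminf_n-\frac1n\log\pi_n(\delta)$ is finite. Let $\mathcal C$ be the class of full types, with any alphabet and at least $d$ matrices, that satisfy $J^-\le s$ and have a projection at distance at most $2\delta$ from $\mu$. When the $(2,2)$-norms are bounded, rounding $x$ to a fine finite grid moves $\mathcal D_G^*(x)$ by less than $\delta$. So $\mathcal C$ is non-empty by compactness. By Lemma~\ref{lem:first}(a), we have $F\ge-s$ on $\mathcal C$.

All members of $\mathcal C$ lie in $\cT_r$ for a single $r$. We can therefore fix $\eps>0$ such that smoothing by $\eps$ moves each of their projections by less than $\delta$. Now let $\eta>0$, and choose $\nu\in\mathcal C$ with $F(\nu)\le\inf_{\mathcal C}F+\eta$. Merging null letters with other letters, we may assume that there are none.

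The hypothesis of Proposition~\ref{prop:minimal} holds for every $w$. Indeed, let $\tau$ be as in that hypothesis. It is a marginal of a full type on the same alphabet with $J^-\le s$, whose entropy is at most $F(\tau)$. A rotation of this full type has $\nu$ as a marginal, and so it belongs to $\mathcal C$. Thus $F(\tau)\ge F(\nu)-\eta$.

Proposition~\ref{prop:minimal} and Theorem~\ref{thm:regular} now give $\Lambda(\nu_\eps)\le s+\eta/\eps$. The regular type $\nu_\eps$ has a projection within $3\delta$ of $\mu$. Letting $\eta\to0$ and then $\delta\to0$, we conclude that the limit with $\liminf$ is at least $\cI(\mu)$.

It remains to prove convergence. The set $\{\cI=0\}$ is closed and has bounded second moments, so it is compact. Fix a test functional $\Phi$ and $\eps>0$. Outside an exponentially unlikely event, $\cS_k^*(G)$ lies in a fixed compact set. Any compact set disjoint from $\{\cI=0\}$ is covered by finitely many balls, each of which meets $\cS_k^*(G)$ with exponentially small probability. So $\{\cI=0\}$ is non-empty, and $\limsup_nv_n\le\max_{\cI=0}\Phi$ almost surely.

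If $\cI(\mu)=0$, then $\Prob(v_n\ge\Phi(\mu)-\eps)\ge e^{-o(n)}$ along all sizes. By \eqref{eq:conc}, this forces $\E v_n\ge\Phi(\mu)-2\eps$ for all large $n$. Applying \eqref{eq:conc} again, we get $v_n\to\max_{\cI=0}\Phi$ almost surely, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rate}, the profiles of $G_1$ and of $(G_1+G_{-1})/\sqrt2$ converge almost surely to deterministic compact sets. The $(2,2)$-norms of both matrices tend to $2$ almost surely. So Theorem~\ref{thm:BS} provides $\mathbb G$ and $\mathbb W$.

Let $M_n$ be any Lindeberg ensemble, symmetric or not. By \eqref{eq:conc}, it suffices to show that for every test functional, $\E v_n$ is within $o(1)$ of its value for the corresponding Gaussian ensemble. The diagonal changes $\E v_n$ by $O(n^{-1/2})$, so we may set it to zero.

Symmetrisation, Hoeffding's inequality and a union bound over pairs of sign vectors give $\E\norm{M_n}_{\infty\to1}=O(n^{-1/2}\E\norm{M_n})=O(1)$. So restricting the vectors to a grid $\Sigma$ of mesh $\delta$ changes $\E v_n$ by $O(\delta)$. The restricted supremum is within $\beta^{-1}\log|\Sigma|$ of $f(M_n)/n$, where
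\[
f(M)=\frac1\beta\log\sum_{x\in\Sigma^n}\exp\big(\beta n\,\Phi(\text{law of }(x,Mx))\big).
\]
The first three derivatives of $f$ in any one independent entry are bounded uniformly in $n$ and $M$. Following Lindeberg, we replace the entries by Gaussians one at a time. The first two moments agree, so the total change in $\E f$ is
\[
O\Big(\sqrt n+\sum_{u,v}\E\min\{|M_n(u,v)|^2,|M_n(u,v)|^3\}\Big)=o(n).
\]
Letting $n\to\infty$, then $\beta\to\infty$, and then $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
We use additional matrices as a hash function, which turns counting into maximising. First note that vectors whose joint law is close to that of the indicators of a partition can be rounded to such indicators at a small $L^2$ cost. So Theorem~\ref{thm:rate} implies that the set of full empirical types on $\Sigma$ converges almost surely to a deterministic compact set, for any number of matrices.

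Take independent Gaussian matrices $B_a$, $a\in\Sigma$, and a large number $\lambda$. Put
\[
y(x)=\sum_aB_a1_{\{x=a\}},\qquad\chi(x)=\frac1n\sum_u\cos(\lambda y(x)_u).
\]
The entries of $y(x)$ are independent standard Gaussians, and the correlation of $y(x)_u$ with $y(x')_u$ is the fraction of coordinates on which $x$ and $x'$ agree. Let $c(t)$ be the upper-tail Cram\'er rate of the cosine of a uniform angle. It vanishes for $t\le0$ and increases continuously to infinity on $[0,1)$. Let $\bar c=\min\{c,\log|\Sigma|\}$.

We claim that for every $\eps>0$ there is $\lambda$ such that, uniformly over deterministic non-empty sets $\mathcal X\subset\Sigma^n$,
\[
\Big|\max_{x\in\mathcal X}\bar c(\chi(x))-\frac1n\log|\mathcal X|\Big|\le\eps
\]
outside an exponentially unlikely event. As $\lambda\to\infty$, the angle $\lambda y(x)_u$ becomes uniform modulo $2\pi$. Two such angles become independent, uniformly over correlations in $[0,1-\delta]$ for any fixed $\delta>0$. The upper estimate in the claim is then a union bound with Chernoff's inequality.

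For the lower estimate, take $\delta$ so small that $\mathcal X$ has a subset $\mathcal X'$ of size at least $e^{-\eps n/3}|\mathcal X|$ whose elements differ pairwise in at least $\delta n$ coordinates. Let $t\ge0$ be the largest point of a fixed fine grid with $c(t)\le\frac1n\log|\mathcal X'|$. By the bounds of Cram\'er and Chernoff, one element of $\mathcal X'$ has $\chi\ge t$ with probability at least $e^{-n(c(t)+\eps')}$, and two distinct elements both do so with probability at most $e^{-n(2c(t)-\eps')}$, where $\eps'\to0$ as $\lambda\to\infty$. The second moment method gives $\Prob(\max_{\mathcal X'}\chi\ge t)\ge\frac12e^{-3\eps'n}$. Changing the $u$-th rows of the matrices $B_a$ changes the maximum by at most $2/n$. So the bounded differences inequality shows that the maximum is at least $t-O(\sqrt{\eps'})$ outside an exponentially unlikely event. This proves the claim.

Finally, condition on $G$, and split $\Sigma^n$ into boundedly many sets on each of which $\Phi(\mathcal D_G^*(x))$ varies by at most $\eps$. By the claim, almost surely the quantity in the corollary is eventually within $3\eps$ of $\max_x\big(\Phi(\mathcal D_G^*(x))+\bar c(\chi(x))\big)$. This is the maximum of a continuous function of the type of $x$, so it converges almost surely to a constant. As $\eps$ was arbitrary, the corollary follows.
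\end{proof}

\section{Two questions}\label{sec:questions}

The type of almost minimal entropy is chosen without any control on its size. Each $\Lambda(\nu)$ is a finite-dimensional quantity, but our proof does not say how far one has to search in the infimum that defines $\cI$.

\begin{question}
Is there a computable bound, in terms of $k$ and $\delta$, on the alphabet size and the number of matrices that are needed to determine $\cS_k(\mathbb G)$ up to distance $\delta$?
\end{question}

We also relied on splitting a Gaussian matrix into many independent parts. This has no exact analogue for other invariant ensembles.

\begin{question}
Do Haar-distributed orthogonal matrices action converge almost surely?
\end{question}

\end{document}
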